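\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\begin{document}
\title{Uniqueness of the rotating charged black hole shadow in quintessence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the shadow of a non-extremal rotating charged black hole in quintessence for every state parameter $-1<\omega_q<-1/3$. The observer has an arbitrary velocity and an arbitrary position off the rotation axis, between the event and cosmological horizons. We obtain the shadow edge from the Hamilton--Jacobi equation and continue it analytically in the radius of the photon orbit. We prove that any arc of the edge, however short, determines $\omega_q$, the inclination and velocity of the observer, and, in units of the mass, the spin $a$, the charge $|q|$, the normalization factor $c$ and the distance. The result includes the Kerr--Newman black hole, where it excludes the discrete degeneracies left open by Mars, Paganini and Oancea. For a Kerr--Newman black hole seen from infinity, an arc of unknown position, orientation and scale is sufficient. We also find the exact condition under which charge shrinks the shadow, and show that the effect is reversed near the cosmological horizon.
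\end{abstract}
\maketitle

\section{Introduction}

The Event Horizon Telescope image of M87* \cite{EHT} has made the black hole shadow a tool for measuring black hole parameters. Such a measurement presupposes that different black holes cast different shadows. This is delicate, because the shadow also depends on the position and motion of the observer, and a change of velocity can apply any M\"obius transformation to the sky.

The shadow of the Schwarzschild black hole goes back to Synge \cite{Synge} and that of the Kerr black hole to Bardeen \cite{Bardeen}. Hioki and Maeda \cite{HM} proposed reading the parameters from a shadow radius and a distortion parameter. Grenzebach, Perlick and L\"ammerzahl \cite{GPL} gave the shadow edge at a finite distance. Mars, Paganini and Oancea \cite{MPO} called two shadows degenerate when a conformal map of the sky takes one to the other. They proved that Kerr--Newman shadows seen off the axis have no \emph{continuous} degeneracy, and left the discrete ones open. Hioki and Miyamoto \cite{HMi} studied uniqueness for a prescribed observer and screen, comparing points that have the same orbital radius. Recently Hioki \cite{Hioki} proved that a segment of the Kerr shadow edge, seen from infinity with known scale, fixes the spin and inclination even if its position and orientation are unknown.

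Kiselev \cite{Kiselev} modeled a black hole in a dark energy background, customarily called quintessence, and rotating versions were given in \cite{Ghosh,Toshmatov,Xu}. The uncharged shadow was studied in \cite{Abdu}. Singh \cite{Singh} included the charge for $\omega_q=-2/3$ and an equatorial observer placed formally at infinity, and found from the plotted contours that charge makes the shadow smaller and more distorted. Further parameters and other observers were considered in \cite{Khan,Singh2,Cao,Li}.

Here we prove that the effects of spin, charge, quintessence and the observer on the shadow can never compensate one another exactly, even along a short arc. To our knowledge this was not known for observers of arbitrary velocity even in the Kerr spacetime. We use the notion of degeneracy of \cite{MPO} and, as in \cite{Hioki}, pass from an arc to the complex curve containing it.

The metric is described in Sect.~\ref{sect2}. Sect.~\ref{sect3} derives the shadow edge and a formula that inverts it. Sect.~\ref{sect4} treats the effect of charge and proves the uniqueness theorems, and Sect.~\ref{sect5} summarizes the results.

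\section{Black hole metric in quintessence}\label{sect2}

\subsection{Non-rotating black hole}

The static charged metric is $ds^2=-f\,dt^2+dr^2/f+r^2d\Omega^2$, with \cite{Kiselev}
\begin{equation}
f(r)=1-\frac{2M}{r}+\frac{q^2}{r^2}-c\,r^{p-2},\qquad p=1-3\omega_q .
\end{equation}
We take $M>0$, $c\ge0$ and $-1<\omega_q<-1/3$, so that $2<p<4$. The shadow is a circle, as is the shadow of a rotating black hole seen along its axis. All circles are conformally equivalent, so these two cases must be excluded from any uniqueness statement \cite{MPO}.

\subsection{Rotating black hole}

In Boyer--Lindquist coordinates the rotating metric is \cite{Xu}
\begin{equation}
ds^2=-\frac{\Delta}{\Sigma}(dt-a\sin^2\theta\,d\phi)^2+\frac{\Sigma}{\Delta}dr^2+\Sigma\,d\theta^2
+\frac{\sin^2\theta}{\Sigma}\left[a\,dt-(r^2+a^2)d\phi\right]^2,
\end{equation}
where
\begin{equation}
\Sigma=r^2+a^2\cos^2\theta,\qquad \Delta=r^2-2Mr+e-c\,r^p,\qquad e=a^2+q^2 .
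\end{equation}
We assume $a>0$ and that the black hole is \emph{non-extremal}. For $c>0$ this means that $\Delta$ has three distinct positive zeros $r_-<r_+<r_c$. For $c=0$ it means $e<M^2$, and we put $r_c=\infty$. By Descartes' rule these zeros are simple and there are no other positive ones. A \emph{configuration} is such a black hole together with an observer position $r_+<r_o<r_c$, $0<\theta_o<\pi$.

We regard $y=\sqrt\Delta$ as a function of $u=r^2$. With primes denoting $d/dr$, define
\begin{equation}\label{HW}
H=2\Delta\Delta_{uu}-\Delta_u^2=4y^3y_{uu},\qquad
W=4r^3H=2r\Delta\Delta''-r\Delta'^2-2\Delta\Delta' .
\end{equation}
Then $H<0$ on every horizon, and
\begin{equation}\label{Hu}
H_u=2\Delta\Delta_{uuu}=\frac{\Delta}{4r^5}\left[c\,p(p-2)(4-p)\,r^{p-1}-6M\right].
\end{equation}
The bracket can change sign only from negative to positive, and it is always negative if $c=0$. Hence $H<0$ on $(r_+,r_c)$, and $y(u)$ is \emph{strictly concave} there.

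\section{Null geodesics and the shadow edge}\label{sect3}

Let $E$, $\mathcal L$ and $\mathcal K$ be the energy, angular momentum and Carter constant of a photon. Put $P=a^2E-a\mathcal L$ and $K=\mathcal K+(\mathcal L-aE)^2$. Separation of the Hamilton--Jacobi equation \cite{Carter} gives
\begin{equation}\label{geo}
\Sigma^2\dot r^2=(Er^2+P)^2-K\Delta,\qquad
\Sigma^2\dot\theta^2=K-\frac{(P-Ea^2\cos^2\theta)^2}{a^2\sin^2\theta}.
\end{equation}
The position of the observer enters through the constants
\begin{equation}
u_0=r_o^2,\quad h_0=\sqrt{\Delta(r_o)},\quad u_1=-a^2\cos^2\theta_o,\quad h_1=a\sin\theta_o,\quad b=h_0/h_1 .
\end{equation}
We use Carter's orthonormal frame, whose time axis is along $(r^2+a^2)\partial_t+a\partial_\phi$. Up to a common factor, the temporal, azimuthal, polar and radial components of the photon momentum are
\begin{equation}\label{k}
k_j=\frac{P+u_jE}{h_j}\quad(j=0,1),\qquad k_2^2=K-k_1^2,\qquad k_3^2=k_0^2-K .
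\end{equation}
Conversely, $E$ and $P$ are linear forms in $(k_0,k_1)$, and $K=k_1^2+k_2^2$. The sky is the set of null directions $k$. Any other observer at the same point is related to Carter's by an orthochronous Lorentz transformation, and these transformations are exactly the conformal maps of the sky. We write $\sigma_2$ and $\sigma_3$ for the sign changes of $k_2$ and $k_3$, and $V=\{1,\sigma_2,\sigma_3,\sigma_2\sigma_3\}$.

By Eq.~(\ref{geo}), a photon with $K>0$ moves where the straight line $\ell(u)=(Eu+P)/\sqrt K$ lies above the concave graph $y(u)$. The shadow edge $\gamma$ consists of the rays that approach a spherical photon orbit in the past. For these rays $\ell$ is tangent to the graph. If the tangency is at radius $r$, then up to normalization
\begin{equation}\label{EPK}
E=\Delta',\qquad P=4r\Delta-r^2\Delta'=4er-6Mr^2+2r^3-c(4-p)r^{p+1},\qquad K=16r^2\Delta ,
\end{equation}
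and $k_3$ has the sign of $r_o-r$. Eqs.~(\ref{k}) and (\ref{EPK}) are the parametrization of \cite{GPL} for the present $\Delta$. From now on $k=k(r)$ denotes this curve.

The functions $F_j=k_j/\sqrt K$ satisfy
\begin{equation}\label{F}
h_jF_j=\ell(u_j)=y+(u_j-u)y_u,\qquad h_j\frac{dF_j}{du}=(u_j-u)\,y_{uu}\qquad(j=0,1).
\end{equation}
On $(r_+,r_c)$ the function $F_1$ therefore increases strictly from $-\infty$ to $\infty$. The edge corresponds to the interval $I=[r_a,r_b]$ where $|F_1|\le1$, and $r_a,r_b$ are simple zeros of $k_2^2$. The only zero of $k_3^2$ in $(r_+,r_c)$ is a double zero at $r_o$. Since $\ell$ is linear,
\begin{equation}\label{chi}
y=\chi h_0F_0+(1-\chi)h_1F_1,\qquad \chi=\frac{u-u_1}{u_0-u_1}.
\end{equation}
Finally, a curve is the envelope of its tangent lines. This gives the inversion formula
\begin{equation}\label{inv}
r^2=-\frac{2K\,dP-P\,dK}{2K\,dE-E\,dK},\qquad \Delta=\frac{(Er^2+P)^2}{K},
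\end{equation}
valid for any parametrization and normalization of $k$ along the edge.

\section{Analysis of the black hole shadow}\label{sect4}

\subsection{Effect of the charge}

The celestial coordinates of \cite{Singh} are $\alpha=x-a\sin\theta_o$ and $\beta$, where $x=k_1/E$ and $\beta=k_2/E$. A photon of positive energy crosses the whole region $r_+<r<r_c$ exactly when
\begin{equation}
\sqrt{\Delta(r)}\,\sqrt{x^2+\beta^2}-a x\sin\theta_o<r^2+a^2\cos^2\theta_o\qquad\text{for all } r\in(r_+,r_c).
\end{equation}
Each of these inequalities defines a convex set. Both $\Delta$ and the interval $(r_+,r_c)$ grow with $q^2$ and decrease with $c$. In the $(\alpha,\beta)$ plane the shadows are thus convex and nested, shrinking with $q^2$ and growing with $c$. This proves the trend in size seen in \cite{Singh}, for every $\omega_q$, spin and inclination.

For $c>0$, however, the observer cannot be at infinity. Carter's observer measures the angle $\vartheta$ from the direction of the black hole and the azimuth $\psi$, with $\sin\vartheta=1/F_0$ and $\cos\psi=F_1$. Let $r_o>r_b$, so that $\vartheta<\pi/2$. We vary $q^2$ in Eq.~(\ref{chi}) at fixed $\psi$. The variation of $r$ drops out by tangency, and
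\begin{equation}\label{resp}
\frac{\partial\ln\sin\vartheta}{\partial q^2}=\frac12\left[\frac{1}{\Delta(r_o)}-\frac{1}{\chi\,y\,\ell(u_0)}\right].
\end{equation}
Charge therefore moves a point of the edge inward at a nonzero rate if and only if
\begin{equation}
\Delta(r_o)>y\left[y-(1-\chi)\,a\sin\theta_o\cos\psi\right].
\end{equation}
As $r_o\to r_c$ we have $\Delta(r_o)\to0$, while $\chi y\,\ell(u_0)$ has a positive limit, uniformly on $I$, by strict concavity. For Carter's observer near the cosmological horizon the whole shadow \emph{grows} with charge. The size of the shadow thus depends on the observer in an essential way, and we turn to a statement that holds for all observers.

\subsection{Uniqueness of the parameters}\label{unique}

We mark a second configuration by a tilde. An arc always has positive length.

\medskip\noindent\textbf{Theorem 1.} \emph{Suppose that a conformal map $g$ of the sky takes an arc of $\gamma$ into $\tilde\gamma$. Then the two configurations have the same}
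\begin{equation}
a/M,\qquad q^2/M^2,\qquad r_o/M,\qquad \sin\theta_o .
\end{equation}
\emph{Either $c=\tilde c=0$, or they also have the same $\omega_q$ and $cM^{p-2}$. The map $g$ is the identity or the mirror symmetry $\sigma_2$.}
\medskip

If two observers with frames of the same handedness record the same arc, then $g$ preserves orientation, so $g=1$. Their velocities and axes relative to Carter's frame then agree as well.

The main part of the proof, given in the next two subsections, is to show that
\begin{equation}\label{goal}
g\in V\qquad\text{and}\qquad \tilde b=b .
\end{equation}
We first deduce the theorem from (\ref{goal}). The elements of $V$ do not change $F_0$ and $F_1$, and Eq.~(\ref{F}) gives $b\,dF_0/dF_1=1-1/\chi$. So $\chi$ agrees at corresponding points, and by Eq.~(\ref{chi}) so does $y/h_0$.

Rescaling all lengths does not change a shadow, so we may arrange $\tilde u_0-\tilde u_1=u_0-u_1$. Then $\tilde u-u$ is constant and $\tilde\Delta$ is a constant multiple of $\Delta$. The function $\Delta$ is analytic for $u>0$ and $\Delta_u$ diverges at $u=0$. The same holds for $\tilde\Delta$ as a function of $\tilde u$, so $\tilde u=u$. Comparing powers of $r$ shows that the multiple is one and that $M$, $e$ and $c\,r^p$ agree. It follows that $u_0,u_1,h_0$ and $h_1=h_0/b$ agree, and hence also $a^2=h_1^2-u_1$ and $q^2=e-a^2$. Lastly, on $\gamma$ the value of $F_1$ fixes $r$ and thus the sign of $k_3$. This leaves only $g=1$ and $g=\sigma_2$.

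\subsection{The case $c>0$, $\omega_q\ne-2/3$}

Suppose that one configuration has $c>0$ and $p\neq3$. Replacing $g$ by $g^{-1}$ if necessary, we take it to be the first. We continue $k(r)$ over the complex plane of $\log r$, and show that the points $r=\infty$ can be recognized in any frame. We write $A\asymp B$ if $|A/B|$ is bounded above and away from zero.

\emph{(i) All four sign choices of $(k_2,k_3)$ are reached by continuation.} A loop around $r_a$ changes only the sign of $k_2$. It is therefore enough to show that $k_3$ is not an entire function of $\log r$.

Suppose it is. Since $(k_0+k_3)(k_0-k_3)=K$, one of the two factors, say $A$, is $O(|r|)$ for large $|r|$. It is bounded for bounded $|r|$. As $r\to0$ it equals $2k_0+O(r^2)$ or $O(r^2)$, so $A=A_0+A_1r+o(r)$, because $p>2$. These estimates are uniform in $\arg r$. Liouville's theorem applied to $(A-A_0-A_1r)/r$ gives $A=A_0+A_1r$. The non-integer powers in the identity $A^2-2k_0A+K=0$ now give
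\begin{equation}
A\left[(4-p)r^2+pu_0\right]=8h_0r^3,
\end{equation}
which is impossible for a polynomial $A$.

\emph{(ii) The limits $r\to\infty$ and $r\to0$.} The coordinates
\begin{equation}
w=\frac{k_1+ik_2}{k_0+k_3},\qquad w^*=\frac{k_1-ik_2}{k_0+k_3}
\end{equation}
identify the complex null directions with $\mathbb P^1\times\mathbb P^1$. A conformal map of the sky acts on $w$ and $w^*$ by complex conjugate M\"obius maps, and possibly exchanges them. Along a convergent path, consider the logarithms of the spherical distances of $w$ and $w^*$ from their limits. We call the limiting ratio of these logarithms, taken to be at least one, the \emph{index}. It is conformally invariant.

Put $v=k_1/k_0$. Suppose that $K/k_0^2\to0$ and that $v$ has a finite nonzero limit. After applying an element of $V$ we then have $w=v+O(K/k_0^2)$ and $w^*\asymp K/k_0^2$. For any configuration, Eq.~(\ref{EPK}) gives the following.
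\begin{itemize}
\item If $r\to\infty$ and $c>0$, then $v-b\asymp r^{-2}$ and $K/k_0^2\asymp r^{-p}$. The index is $p/2\in(1,2)$. The four limit points are
\begin{equation}\label{ends}
(w,w^*)=(b,0),\quad(0,b),\quad(\infty,1/b),\quad(1/b,\infty),
\end{equation}
and the coordinate that converges faster is the one tending to $0$ or $\infty$.
\item If $r\to0$ and $u_1\ne0$, then $v-v(0)\asymp r$ and $K/k_0^2\asymp r^2$. The index is $2$.
\item If $r\to0$ and $u_1=0$, then $k_1\pm ik_2$ are $O(r)$ and their product is $K\asymp r^2$. The index is $1$.
\end{itemize}

\emph{(iii) Finite points have multiplicity at most three.} Take any configuration and a point $\hat r\neq0$ on any sheet, and put $\hat u=\hat r^2$. We claim that each branch over $\hat r$ has a holomorphic parameter $\tau$ in which the distance from the central point is $\asymp\tau^m$ with $m\le3$. We use the fact that a nontrivial sum of $N$ distinct powers of $r$ has no zero of order $N$ or more at $\hat r$, by the Vandermonde determinant. In particular $\Delta$ vanishes to order at most three.

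Suppose first that $y$ is holomorphic at $\hat u$, with tangent line $\hat\ell$. Then $\hat\ell^{\,2}-y^2$ is a combination of $1,r,r^2,r^p,r^4$ in which $r$ has coefficient $2M\ne0$. It vanishes to order at most four, so
\begin{equation}\label{ord}
y_{uu}\ \text{vanishes to order at most two.}
\end{equation}
By Eq.~(\ref{F}) the orders of $F_j-F_j(\hat u)$ are at most four, and one of them is at most three. We normalize $k=(F_0,F_1,\sqrt{1-F_1^2},\sqrt{F_0^2-1})$. If both roots are holomorphic in $u$, we take $\tau=u-\hat u$. Otherwise some $F_j^2-1$ has order one or three, and its square root has that same order in $\tau=\sqrt{u-\hat u}$. In both cases $m\le3$.

If $y$ is not holomorphic, we take $\tau=\sqrt{u-\hat u}$ and choose $j$ with $u_j\ne\hat u$. At a simple zero of $\Delta$ we have $k_j\neq0$ and $K/k_j^2\asymp\tau^2$, so $m\le2$. At a triple zero $F_j\asymp\tau$, so $m=1$. This proves the claim. It also holds at $r=\infty$ when $c=0$, with $\tau=1/r$, because there $K/k_0^2\asymp\tau^2$.

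\emph{(iv) Matching the two curves.} On a smaller arc, $gk(r)$ is proportional to $\tilde k(\tilde r)$, with $\tilde r$ analytic in $r$. Eq.~(\ref{inv}) expresses $\tilde r^2$ rationally in $k$ and $k'$. The proportionality therefore continues along every path that avoids the zeros and poles of $\tilde r^2$. We choose a path ending along the positive real axis with $r\to\infty$. By (i), the signs of $k_2$ and $k_3$ there can be prescribed.

For large $r$, the vector $k/r^{p+1}$ is a convergent power series in $r^{-1}$ and $r^{2-p}$. So $\tilde r^2$ is a quotient of such series, and is asymptotic to a nonzero constant times a real power of $r$. Hence $\tilde r$ tends to $0$, to $\infty$, or to a finite nonzero point on some sheet. The limit $0$ is excluded by the index.

Suppose that the limit is a point covered by (iii), with parameter $\tau$. Eq.~(\ref{inv}) applied to $g^{-1}\tilde k$ shows that $r^2$ and $\Delta(r)$ are meromorphic in $\tau$. The distance from the limit is both $\asymp r^{-2}$ and $\asymp\tau^m$, so we can choose $\tau$ with $r^2=\tau^{-m}$. Then $\Delta$ is a Laurent series in $r^{-2/m}$, and its exponents $1$ and $p$ are integer multiples of $2/m$. Since $m\le3$, this forces $m=2$ and an integer $p$, a contradiction.

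Thus $\tilde c>0$ and $\tilde r\to\infty$ for all four sign choices. So $g$ sends the points (\ref{ends}) to their counterparts and respects the faster coordinate. It therefore preserves the pair of real directions $w=0,\infty$. After composition with an element of $V$ it has the form $w\mapsto Cw$. Eq.~(\ref{ends}) gives $Cb=\tilde b$ and $C/b=1/\tilde b$. Hence $C=1$ and $\tilde b=b$, which is (\ref{goal}).

\subsection{The case $\omega_q=-2/3$ and the Kerr--Newman black hole}

It remains to treat two configurations that both have $\Delta=e-2Mr+r^2-cr^3$ with $c\ge0$. Now $k_0$ and $k_1$ are polynomials of degree $n$, where $n=3$ for $c=0$ and $n=4$ for $c>0$. They are coprime, since $\Delta'$ and $r\Delta$ have no common zero. The curve is algebraic, and we recover Carter's frame from its symmetries.

\emph{(i) The zeros of $k_3^2$.} We claim that, apart from the double zero $r_o$, the polynomial $k_3^2$ has $2n-2$ simple non-real zeros, none of which is a zero of $k_2^2$.

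Let $r\ne r_o$ be a zero. Then $K\ne0$, because $h_0k_0=(u_0-r^2)\Delta'\ne0$ at the zeros of $K$. The nonzero polynomial
\begin{equation}\label{R}
\mathcal R(s)=(Es^2+P)^2-K\Delta(s)=E^2s^4+cKs^3+(2EP-K)s^2+2MKs+P^2-eK
\end{equation}
has the double root $s=r$ and the root $s=r_o$.

If $r$ is real, then $K=k_0^2>0$. As $r\notin(r_+,r_c)$, we have $r<r_-$ and $E\ne0$. Write $\mathcal R=E^2(s-r)^2(s-r_o)(s-s_4)$. From $\mathcal R(r_+)\ge0$ we get $s_4\ge r_+$, and hence $\mathcal R(-r_o)\ge0$. But $\mathcal R(-r_o)=K[\Delta(r_o)-\Delta(-r_o)]<0$. So $r$ is not real.

If $r$ is a multiple zero, Eq.~(\ref{F}) gives $y_{uu}=0$, so $\mathcal R=E^2(s-r)^3(s-r_o)$. The odd coefficients in Eq.~(\ref{R}) then give
\begin{equation}
cr^2(r+3r_o)-2M(3r+r_o)=0 .
\end{equation}
This equation has only real roots: for $c>0$ its left side has the signs $-,+,-,+$ at $-\infty,-r_o/3,0,\infty$. So $r$ is a simple zero.

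If also $k_2=0$, then $F_0^2=F_1^2=1$. The line $\ell$ and the polynomial $\mathcal R/K$ are then real, so $\bar r$ is a second double root. Together with $r_o$ this gives five roots, which is impossible. The claim follows.

\emph{(ii) The complex curve.} Let $X$ be the compact Riemann surface of $(r,k_2,k_3)$. Let $n_2$ and $n_3=2n-2$ be the numbers of zeros of odd order of $k_2^2$ and $k_3^2$. The number $n_2$ is even and $2\le n_2\le2n$. By (i), $X$ is a connected four-sheeted cover of the $r$-sphere with group $V$. The Riemann--Hurwitz formula gives it genus $n_2+n_3-3\ge3$.

The map $k:X\to\mathbb P^3$ is birational onto its image $\mathcal C$, by Eq.~(\ref{inv}) and the identity $r=(e+u-\Delta)/(2M+cu)$. So $\mathcal C$ is an irreducible curve of degree $4n$, and it lies in no plane. An arc is Zariski dense in it. Hence $g\,\mathcal C=\tilde{\mathcal C}$ and $\tilde n=n$.

We need three further facts. First, Eq.~(\ref{EPK}) gives
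\begin{equation}\label{grad}
2K=8r^3E+8rP,\qquad K'=8r^3E'+8rP' .
\end{equation}
Thus $K$, regarded locally as a homogeneous function of degree two of $(E,P)$, has gradient $8(r^3,r)$.

Second, $k_1$ has a real zero $r_1\le0$. Indeed $h_1k_1(0)=-2Mu_1\ge0$, and $k_1\to-\infty$ as $r\to-\infty$.

Third, $h_0h_1(k_1'k_0-k_1k_0')=-2(u_0-u_1)W$, where
\begin{equation}
W=4Me-12M^2r+(12M-6ce)r^2-4(1+Mc)r^3+6cr^4-3c^2r^5 .
\end{equation}
So the $2n-2$ critical points of $v=k_1/k_0$ are the zeros of $W$ and a simple one at $\infty$. For $c>0$ put
\begin{equation}
\Gamma=2M/c=r_-r_++r_-r_c+r_+r_c .
\end{equation}
Then $\Gamma>r_+^2>r_-r_+r_c/(r_-+r_++r_c)=e$. Hence $ce<2M$, and $W>0$ for $r\le0$. By Eq.~(\ref{Hu}), $H$ decreases on $(0,r_-)$ and increases on $(r_-,r_+)$. Therefore $W$ has exactly one real zero $r_*$ below $r_c$, and $0<r_*<r_-$.

\emph{(iii) If $g\,\mathcal C=\tilde{\mathcal C}$ and $gVg^{-1}=V$, then (\ref{goal}) holds.} Such a $g$ induces a real M\"obius map $\tilde r=\Phi(r)$ of $X/V$. We have $gk(r)=\lambda(r)\tilde k(\Phi(r))$, where $\lambda$ is a real constant times the $n$th power of the denominator of $\Phi$.

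The map $g$ permutes the two reflections $\sigma_2,\sigma_3$. It cannot exchange them, since $k_2^2$ changes sign on the real line and $k_3^2$ does not. Hence $\Phi(r_o)=\tilde r_o$. Up to an element of $V$, the map $g$ fixes $k_2,k_3$ and acts by
\begin{equation}\label{boost}
(gk)_0=k_0\cosh\zeta+k_1\sinh\zeta,\qquad (gk)_1=\pm(k_0\sinh\zeta+k_1\cosh\zeta).
\end{equation}
So $\Phi$ maps the critical points of $v$ to those of $\tilde v$, and
\begin{equation}\label{Kg}
K_g\equiv\lambda^2\tilde K(\Phi)=K+(k_0^2+k_1^2)\sinh^2\zeta+k_0k_1\sinh2\zeta .
\end{equation}

Suppose that $\Phi$ preserves the orientation of the real projective line. Going downward from $r_o$, the first two critical points are $r_*$ and $\infty$, so $\Phi(\infty)=\infty$. Both $v$ and $\tilde v$ increase at the observer's radius, so the sign in Eq.~(\ref{boost}) is $+$. At $r=\infty$ we have, projectively, $K=K_g=0$, and thus $(gk)_j^2=k_j^2$ for $j=0,1$. There $v=b$ and $\tilde v=\tilde b$ are both positive. Hence $\tilde b=b$, and $(k_0,k_1)$ is an eigenvector of the boost with eigenvalue $\pm1$. This gives $\zeta=0$ and proves (\ref{goal}).

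We now show that $\Phi$ cannot reverse the orientation. If it does, it maps $(-\infty,r_*)$ onto the interval between the first two critical points met going upward from $\tilde r_o$. If $\tilde W$ has a zero above $\tilde r_o$, that interval lies beyond $\tilde r_c$. Then $K_g(r_1)<0$, whereas Eq.~(\ref{Kg}) gives $K_g(r_1)\ge K(r_1)\ge0$. The only remaining possibility is
\begin{equation}\label{swap}
\Phi(r_*)=\infty,\qquad\Phi(\infty)=\tilde r_*,\qquad r_2\equiv\Phi^{-1}(0)<r_* .
\end{equation}

Let $c>0$. The difference $K_g-K$ is a quadratic form in $(E,P)$. Taking gradients with Eq.~(\ref{grad}), we find that $\lambda\Phi\propto(r-r_*)^3(r-r_2)$ is a linear combination of $r$, $r^3$, $E$ and $P$. The linear functional
\begin{equation}
\sum_{i=0}^4 f_ir^i\longmapsto 3f_0-\Gamma f_2+3\Gamma^2f_4
\end{equation}
vanishes on these four polynomials. On $(r-r_*)^3(r-r_2)$ it equals $3(r_*^2-\Gamma)(r_2r_*-\Gamma)$. This is nonzero because $r_2r_*<r_*^2<\Gamma$, a contradiction.

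Let $c=0$. With $z=r-M$ and $D=M(M^2-e)\in(0,M^3)$ we have
\begin{equation}\label{KN}
E=2z,\qquad W=-4(z^3+D),\qquad \frac PE=z^2-\frac{2D}{z}-M^2-\frac{2D}{M}.
\end{equation}
At $r_*$ the ratio $P/E$ equals $3D^{2/3}-M^2-2D/M$. It exceeds $-M^2$, and it is negative by the inequality of arithmetic and geometric means. So $k_0(r_*)<0<k_1(r_*)$. Since $K(r_*)>0=K_g(r_*)$, Eq.~(\ref{Kg}) gives $\zeta>0$. For $r>r_b$ the quantities $K,k_0,k_1$ are positive, and therefore
\begin{equation}\label{pos}
K_g>0\qquad\text{for } r>r_b .
\end{equation}
Next, $k_2^2(r_*)<0$, because $\tilde k_2^2/\tilde k_0^2$ is negative at $\tilde r=\infty$. Thus $F_1(r_*)>1$, and $F_1$ increases on $(r_*,r_-)$ by Eq.~(\ref{F}). On $[r_-,r_+]$ we have $K\le0$. So within $(r_*,\infty)$ the polynomial $k_2^2$ is positive only in the interior of $I$, and $\Phi(I)=\tilde I$. As $\Phi$ is decreasing there, $\Phi^{-1}(\tilde r_+)>r_b$. At this point $K_g=0$, contradicting (\ref{pos}). This completes (iii).

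\emph{(iv) The curve has no symmetries beyond $V$.} Let $G$ be the group of orthochronous Lorentz transformations preserving $\mathcal C$. It acts faithfully on $X$, whose genus exceeds one, so it is finite. It therefore fixes a timelike vector and is conjugate to a subgroup of $O(3)$. By (iii), $V$ is its own normalizer in $G$, and hence is a Sylow $2$-subgroup.

Burnside's theorem states that a Sylow subgroup lying in the center of its normalizer has a normal complement \cite{Isaacs}. Here the complement is a subgroup of $O(3)$ of odd order, so it is cyclic. Suppose that $G\ne V$. Then $G$ has a normal subgroup generated by a rotation $\varrho$ of odd prime order $\nu$. The automorphism group of this subgroup is cyclic, so some involution $\kappa\in V$ commutes with $\varrho$. The other two involutions invert $\varrho$, since $\varrho$ does not normalize $V$.

Thus $\varrho$ acts with order $\nu$ on the double cover $X/\kappa$ of the $r$-sphere, and the sheet exchange inverts it. On a curve of genus at least two the hyperelliptic involution commutes with all automorphisms \cite{FK}. So $X/\kappa$ has genus one or zero.

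\emph{Genus one.} An automorphism of odd order that is inverted by the sheet exchange is a translation. So $\varrho$ acts freely on $X$. Then $\nu$ divides the degree $4n$ of an invariant plane section, which gives $\nu=n=3$. It also divides the Euler characteristic $-2n_2$ of $X$. Hence $n_2=6$, and all zeros of $k_2^2$ are simple.

\emph{Genus zero.} Here $\kappa=\sigma_3$ and $n_2=2$, and $\varrho$ preserves the plane $k_3=0$. The points of $X/\sigma_3$ in this plane are the images of the $2n_3$ fixed points of $\sigma_3$, and the one or two points over $r_o$. The latter are fixed by $\varrho$, as $\nu\ge3$. Now $\varrho$ has exactly two fixed points on the sphere $X/\sigma_3$, and the sheet exchange swaps them. So $\varrho$ acts freely away from $r=r_o$. Then $\nu$ divides $2n_3=4n-4$, which gives $\nu=3$ and $n=4$.

In this case $k_2^2\le0$ for real $r\notin I$, because $n_2=2$. Since $k_2^2(r_1)=K(r_1)$, we get $r_1=0$ and $u_1=0$. Thus
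\begin{equation}
k_2^2=r^2\left[16\Delta-(4\Delta-r\Delta')^2/a^2\right].
\end{equation}
If the bracket vanished at $r=0$, then $e=a^2$ and its derivative there would be $16M$, giving a third zero of odd order. So, besides $r_a$, $r_b$ and the double zero at $0$, there are four zeros counted with multiplicity. They have even order, and $K\ne0$ at each of them. By Eqs.~(\ref{F}) and (\ref{ord}) they are two double zeros, located at simple zeros of $W$.

We exclude both cases by counting cusps. For each point of $X$ let $m$ be the multiplicity of the corresponding branch of $\mathcal C$. All zeros of $k_2^2$ and $k_3^2$ are now simple or double. Over them $k_2$ or $k_3$ is a local coordinate, so $m=1$. Over any other value of $r$ there are four points. There $v$ and $K/k_0^2$ are local coordinates on the null directions (use $1/v$ and $K/k_1^2$ if $k_0=0$). By Eq.~(\ref{grad}), $d(K/k_0^2)$ is a regular multiple of $dv$, also at $r=\infty$. So $m-1$ is the order of $r$ as a critical point of $v$.

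By Eq.~(\ref{F}), a zero of $W$ is never a simple zero of $k_2^2$ or $k_3^2$. Also $W\ne0$ at $0$ and at $r_o$. In the first case all four critical points of $v$ therefore contribute, and in the second case four of the six do. In both,
\begin{equation}
\sum_X(m-1)=16 .
\end{equation}
But $\varrho$ has order three, preserves $m$, and acts freely on the contributing points. This contradiction proves $G=V$.

For the map $g$ of Theorem 1 we now have $g^{-1}Vg\subset G=V$. Step (iii) gives (\ref{goal}), and Theorem 1 is proved.

\subsection{Observer at infinity}

For $c=0$ the observer may be placed at infinity, where the edge is a curve in Bardeen's $(\alpha,\beta)$ plane. If the mass-to-distance ratio is unknown, this curve is known only up to a Euclidean similarity.

\medskip\noindent\textbf{Theorem 2.} \emph{Consider two non-extremal rotating Kerr--Newman black holes seen from infinity off the axis. If a similarity takes an arc of the first shadow edge into the second, then $a/M$, $q^2/M^2$ and $\sin\theta_o$ agree, and the ratio of the similarity is $\tilde M/M$.}
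\medskip

Put $Z=z^2-2D/z$ and $S=M^2+2D/M-u_1$. Eqs.~(\ref{k}), (\ref{EPK}) and (\ref{KN}) give
\begin{equation}\label{plane}
h_1x=Z-S,\qquad h_1^2\beta^2=4h_1^2\left[Z+e+M\left(2z-\frac{D}{z^2}\right)\right]-(Z-S)^2 .
\end{equation}
As before, this is an irreducible curve, birational to a double cover of the $z$-sphere, and the similarity maps it onto its counterpart.

We locate the axes from the points at infinity, as in \cite{Hioki}. Over $z=\infty$ these are the circular points $\beta/x=\pm i$. Over $z=0$ they are $\beta/x=\pm i(1+Mh_1^2/D)^{1/2}$. A similarity preserves the first pair. It therefore takes the form $(1+Mh_1^2/D)x^2+\beta^2$ to a multiple of its counterpart, and so preserves the direction of each axis. Thus $\tilde x=Cx+x_0$ and $\tilde\beta=\pm C\beta$, with $C$ real. No shift of $\beta$ is possible, since the curve would then have two parallel mirror lines and, being algebraic, would consist of straight lines.

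The induced real M\"obius map fixes $z=0$ and $z=\infty$, so $\tilde z=sz$. The first of Eqs.~(\ref{plane}) gives $\tilde D=s^3D$, so $s>0$. We rescale the second black hole to make $s=1$. Then $\tilde D=D$ and $C=h_1/\tilde h_1$. The second of Eqs.~(\ref{plane}) shows that
\begin{equation}
N=Mh_1^2,\qquad J=S+2h_1^2,\qquad L=4eh_1^2-S^2
\end{equation}
are common to the two black holes. At fixed $D,N,J$ we have
\begin{equation}
u_1(M)=M^2+\frac{2(D+N)}{M}-J,\qquad
L(M)=4N\left(M-\frac{D}{M^2}\right)-\left(J-\frac{2N}{M}\right)^2,\qquad
\frac{dL}{dM}=\frac{4N}{M^2}\,u_1(M).
\end{equation}
The function $u_1(M)$ is strictly convex, and it is non-positive at both masses because $u_1=-a^2\cos^2\theta_o$. If the masses differed, $L$ would decrease strictly between them, which is impossible. So the rescaled masses agree. Then $h_1$, $u_1$ and $e$ agree and $C=1$, which proves Theorem 2.

In comparison with earlier work, Theorem 1 with $c=0$ extends the Kerr--Newman result of \cite{MPO} from continuous degeneracies of the whole edge to all degeneracies of any arc, in the non-extremal range. Theorem 2 reduces to the uniqueness of spin and inclination in \cite{Hioki} when $q=0$ and the scale is known. The finite-distance degeneracy found in \cite{HMi} has $a=0$ and is consistent with both theorems.

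\section{Conclusion}\label{sect5}

We studied the shadow of the rotating charged black hole in quintessence for all $-1<\omega_q<-1/3$. In the impact-parameter plane the shadow shrinks with charge and grows with the normalization factor. Its angular size obeys Eq.~(\ref{resp}), and the effect of charge changes sign near the cosmological horizon. Our main result is that any arc of the shadow edge fixes the black hole, the quintessential field, and the position and velocity of the observer. Apart from the spacetime symmetries, only the overall length scale, the sign of the charge and the hemisphere of the observer remain undetermined. In particular, non-extremal rotating Kerr--Newman black holes seen off the axis have no further discrete shadow degeneracies. These theorems concern the exact edge. They give no error bound for measured data, and they do not cover extremal black holes or a cosmological constant.

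\end{document}
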